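\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Three circles and quartics with many lines]{Three circles and the
equations of smooth quartic surfaces with more than 52 lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14N25}

\begin{document}

\begin{abstract}
Veniani completed the list of equations of the ten smooth complex quartic
surfaces with more than 52 lines by treating $Q_{56}$, $X_{54}$ and $Q_{54}$.
We give a short proof of this result in which every computation can be checked
by hand. The main tool is a formula for the number of lines on a quartic
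attached to three circles in a plane. The surface $Q_{54}$ comes from the
circles having the sides of a certain triangle as diameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
We work over $\CC$ and write $\Phi(X)$ for the number of lines on a surface
$X\subset\PP^3$.

A smooth quartic surface satisfies $\Phi(X)\le 64$, by work of Segre
\cite{segre} and Rams and Sch\"utt \cite{RS}. Degtyarev, Itenberg and Sert\"oz
\cite{DIS} proved that, up to projective equivalence, exactly ten smooth
quartics satisfy $\Phi(X)>52$. They are named
\[
X_{64},\ X_{60}',\ X_{60}'',\ \bar X_{60}'',\ X_{56},\ \bar X_{56},\
Y_{56},\ Q_{56},\ X_{54},\ Q_{54},
\]
with $\Phi(X)$ as subscript. This classification is lattice-theoretic and does
not by itself produce equations. These were found by Schur \cite{schur} for
$X_{64}$, by Rams and Sch\"utt \cite{RS,RS2} for the three surfaces with 60
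lines, by Shimada and Shioda \cite{SS} for $X_{56}$ and $\bar X_{56}$, and in
\cite{DIS} for $Y_{56}$. The principal result of Veniani's paper
\cite{veniani} completes the list with equations of the last three surfaces.
We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $x,y,z,w$ be coordinates on $\PP^3$. Put
\[
a=\bigl(x^2-y^2,\ i(x^2+y^2),\ 2xy\bigr),\qquad
b=\bigl(z^2-w^2,\ i(z^2+w^2),\ 2zw\bigr),
\]
and let $\theta_1,\theta_2,\theta_3$ be the roots of
$\theta^3-4\theta^2+8\theta-6$. Up to projective equivalence, the surfaces
$Q_{56}$, $X_{54}$ and $Q_{54}$ are given, in this order, by
\begin{gather}
2(x^4+y^4+z^4+w^4)+3(x^2+y^2+z^2+w^2)^2=8\sqrt{-15}\,xyzw,\label{eq:Q56}\\
x^3z+4yw^3+(z^2-2y^2)(3xw+yz)=0,\label{eq:X54}\\
\sum_{j=1}^3\theta_j(a_j+b_j)^2
+\frac{2}{\sqrt{19}}\sum_{j=1}^3\theta_j(\theta_j-5)(a_j^2-b_j^2)=0.
\label{eq:Q54}
\end{gather}
\end{theorem}

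Veniani calculates the symmetries of each lattice by computer, transfers them
to the surface by the global Torelli theorem, and solves for the coefficients.
(Degtyarev and Rams \cite{DR} recently followed the same strategy for octic K3
surfaces.) The hard case is $Q_{54}$. There he first determines an auxiliary
quartic $X_{52}''$ through discriminants of elliptic fibrations. He then lists
other polarizations of this quartic and computes an isomorphism with $Q_{54}$
over a number field of degree~24.

Our proof needs none of these steps. We attach a quartic to any three circles
in a complex Euclidean plane, and show by linear algebra that its lines can be
read off from the tritangents of the union of the circles
(Proposition~\ref{prop:count}). This gives smoothness and the exact number of
lines for both \eqref{eq:Q56} and \eqref{eq:Q54}. For \eqref{eq:Q54}, the count
comes down to Thales' theorem and the polynomial identity \eqref{eq:identity}.
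On \eqref{eq:X54}, five explicit lines and their images under symmetries
suffice. As in \cite{veniani}, the seven earlier equations and the
classification are taken from the literature. The classification, which is
computer-aided, enters only when we attach a name to a surface whose lines we
have already found.

We arrived at the three equations by rewriting those of \cite{veniani}, and the
family \eqref{eq:family} was suggested by the group $(\mathbb Z/2)^3$ of
symmetries of $Q_{54}$ found there. No result of that paper is used in the
proofs. The map $(a,b)$ is the usual model of the quotient of a quartic by a
Nikulin involution \cite{vGS}. Studying a pencil of quadrics through a
self-adjoint operator is classical, see \cite{reid}. When all three radii
vanish, Proposition~\ref{prop:count} reduces to the known count of lines on
quartics $\varphi(x,y)=\psi(z,w)$, see \cite{BS}. The two skew lines with ten
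transversals in \S\ref{subsec:X54} are twin lines in the sense of
\cite{veniani1}. We do not revisit the further results of \cite{veniani}, such
as those on quartics with at most 52 lines and on Oguiso pairs.

\subsection{Contents of the paper}
The counting formula is proved in \S\ref{sec:circles}. In \S\ref{sec:many} we
state what we use of the classification and prove Theorem~\ref{thm:main}, one
surface at a time.

\section{Circles and lines on quartic surfaces}\label{sec:circles}

\subsection{The Veronese map}\label{subsec:veronese}
Write $u=(x,y)$ and $v=(z,w)$, so that $a=a(u)$ and $b=a(v)$. A dot denotes the
standard bilinear form on $\CC^3$. The map $u\mapsto a(u)$ is the Veronese map
onto the cone $a\cdot a=0$. Its fibers are the pairs $\pm u$, it is a local
isomorphism away from $0$, and
\begin{equation}\label{eq:square}
a(u)\cdot a(u')=-2\det(u,u')^2.
\end{equation}
A \emph{similitude} is a matrix $R\in\GL_3(\CC)$ which multiplies the form
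$a\cdot a$ by a non-zero constant. Since the automorphism group of a smooth
conic is $\mathrm{PGL}_2(\CC)$, the rule $a(gu)=Ra(u)$ is a bijection between
pairs $\pm g$ in $\GL_2(\CC)$ and similitudes.

Consider the lines $U\colon v=0$ and $V\colon u=0$ in $\PP^3$. A line meeting
both is called a \emph{join}. A line meeting neither is called a \emph{graph};
it has the form $v=gu$ for a unique $g\in\GL_2(\CC)$.

\subsection{The counting formula}
Endow the plane $\CC^2$, with points $P=(s,t)$, with the quadratic form
$P^2=st$ and the associated bilinear form
$\langle P,P'\rangle=(st'+s't)/2$. A line in this plane is \emph{oblique} if it
is parallel to neither axis, that is, if its direction is not isotropic.

For $j=1,2,3$, take the circle with center $O_j=(\alpha_j,\gamma_j)$ and radius
$\beta_j\in\CC$. Both the circle and its equation are denoted by
\[
C_j=(P-O_j)^2-\beta_j^2=(s-\alpha_j)(t-\gamma_j)-\beta_j^2.
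\]
Let $\Delta\subset\CC^2$ be the sextic $C_1C_2C_3=0$. The quartic $X$ attached
to the circles is
\begin{equation}\label{eq:family}
F:=\sum_{j=1}^3\bigl(\alpha_ja_j^2+2\beta_ja_jb_j+\gamma_jb_j^2\bigr)=0.
\end{equation}
Put $e_1=O_2-O_3$, $e_2=O_3-O_1$, $e_3=O_1-O_2$, and choose $d_j\in\CC$ with
$d_j^2=e_j^2$. Let $\nu$ be the number of choices of the two signs for which
\[
\beta_1d_1\pm\beta_2d_2\pm\beta_3d_3=0.
\]
A \emph{tritangent} is an oblique line $L$ which meets $\Delta$ in three
distinct points, each with multiplicity~$2$. We let $n(L)$ be the number of
singular points of $\Delta$ on $L$.

\begin{proposition}\label{prop:count}
Suppose that $d_1d_2d_3\ne0$ and that $\Delta$ is reduced with only nodes as
singularities. Then $X$ is smooth and
\[
\Phi(X)=4\nu+\sum_{L\ \mathrm{tritangent}}2^{\,n(L)+1}.
\]
\end{proposition}

The proposition is the combination of the four lemmas below, in which its
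hypotheses are in force. The first hypothesis says that the $\alpha_j$ are
pairwise distinct, and so are the $\gamma_j$. The second implies that no point
lies on all three circles and that any two of them cross transversally.

For $P=(s,t)$, consider the quadratic form on $\CC^6=\CC^3\oplus\CC^3$
\[
q_P(a,b)=\sum_{j=1}^3
\bigl((\alpha_j-s)a_j^2+2\beta_ja_jb_j+(\gamma_j-t)b_j^2\bigr).
\]
Then $F=q_P(a(u),a(v))$ for every $P$. The matrix of $q_P$ consists of three
blocks of size~$2$. The $j$th block has determinant $C_j(P)$, and it vanishes
exactly when $P$ is a singular point of $C_j$. Hence $\det q_P=C_1C_2C_3$, and
$\dim\ker q_P$ is the multiplicity of $\Delta$ at $P$.

\subsection{Smoothness and joins}

\begin{lemma}
The surface $X$ is smooth.
\end{lemma}
\begin{proof}
Suppose that $(u,v)\neq0$ is a singular point. Note that a non-zero vector of
the cone has at least two non-zero coordinates. If $v=0$, then $a$ is a
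critical point of $\sum\alpha_ja_j^2$ on the cone, so there is an $s$ with
$(\alpha_j-s)a_j=0$ for all $j$. This is impossible, as the $\alpha_j$ are
distinct. Thus $v\ne0$, and likewise $u\ne0$.

Lagrange multipliers now give a point $P=(s,t)$ with $(a,b)\in\ker q_P$:
\[
(s-\alpha_j)a_j=\beta_jb_j,\qquad (t-\gamma_j)b_j=\beta_ja_j
\qquad(j=1,2,3).
\]
In particular, $P\in C_j$ whenever $(a_j,b_j)\ne0$. As $P$ is not on all three
circles, we may assume $a_3=b_3=0$. Then $a_2^2=-a_1^2\ne0$ and
$b_2^2=-b_1^2\ne0$, so $P\in C_1\cap C_2$ and
\[
(s-\alpha_j)a_1^2=(t-\gamma_j)b_1^2\qquad(j=1,2).
\]
The gradients $(t-\gamma_j,\,s-\alpha_j)$ of $C_1$ and $C_2$ at $P$ are
therefore linearly dependent, against transversality.
\end{proof}

\begin{lemma}
Every line on $X$ is a join or a graph, and $X$ contains exactly $4\nu$ joins.
\end{lemma}
\begin{proof}
Since $F$ is even in $v$, the tangent plane at a point of $X\cap U$ contains
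$V$. A line on $X$ through this point lies in the tangent plane, so it meets
$V$. The same holds with $U$ and $V$ exchanged.

Let $A=a(u_0)$ and $B=a(v_0)$. The join through $(u_0,0)$ and $(0,v_0)$ lies on
$X$ if and only if
\[
\sum\alpha_jA_j^2=\sum\gamma_jB_j^2=\sum\beta_jA_jB_j=0.
\]
Given $A\cdot A=0$, the first condition means that
\[
(A_1^2:A_2^2:A_3^2)=(\alpha_2-\alpha_3:\alpha_3-\alpha_1:\alpha_1-\alpha_2).
\]
This leaves four points $A\in\PP^2$, which differ by signs. Similarly there are
four points $B$. For the sixteen pairs, $(A_1B_1:A_2B_2:A_3B_3)$ takes each of
the four values $(d_1:\pm d_2:\pm d_3)$ four times.
\end{proof}

\subsection{Graphs and tritangents}
Let $L=\{P_0+r(1,\kappa)\mid r\in\CC\}$ be an oblique line. Along $L$ we have
\[
q_P=q_{P_0}-rN,\qquad N=a\cdot a+\kappa\,b\cdot b,
\]
and $N$ is non-degenerate because $\kappa\neq0$. An \emph{$L$-space} is a
$3$-dimensional subspace $W\subset\CC^6$ on which $q_P$ vanishes for all
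$P\in L$.

\begin{lemma}\label{lem:graphs}
The graphs on $X$ correspond two-to-one to the pairs $(L,W)$, where $L$ is an
oblique line and $W$ is an $L$-space. Here $W$ is the span of the image of the
graph under $(u,v)\mapsto(a,b)$.
\end{lemma}
\begin{proof}
The images of the two graphs $v=\pm gu$ span the same space $W\colon b=Ra$,
where $Ra\cdot Ra=\mu\,a\cdot a$ with $\mu\ne0$. These graphs lie on $X$ if and
only if $q_{(0,0)}(a,Ra)$ vanishes on the cone, that is, equals
$s_0\,a\cdot a$ for some $s_0$. In that case $q_P$ vanishes on $W$ exactly when
$P$ lies on the oblique line $s+\mu t=s_0$.

Conversely, let $W$ be an $L$-space. If $W$ meets both summands of
$\CC^3\oplus\CC^3$ trivially, then it is given by $b=Ra$, and $R$ is a
similitude because $N|_W=0$. So $W$ comes from two graphs on $X$.

Otherwise, by symmetry, we may assume that $W$ contains a vector $(A,0)\ne0$.
Since $N|_W=0$, we have $A=a(u_0)$ for some $u_0$, and $A\cdot a=0$ on $W$. The
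projection of $W$ to the first summand is then not surjective, so $W$ also
contains a vector $(0,B)\ne0$. Again $B=a(v_0)$, and $B\cdot b=0$ on $W$. Thus
$W$ is defined by $A\cdot a$, $B\cdot b$ and a third linear form, and $q_{P_0}$
lies in the ideal of these three forms. Substituting $a(u)$ and $a(v)$ and
using \eqref{eq:square}, we get
\[
F=\det(u_0,u)^2f_1+\det(v_0,v)^2f_2+ff_3,
\]
where $f,f_1,f_2,f_3$ are quadratic forms and $f$ comes from the third linear
form. The join $l$ through $(u_0,0)$ and $(0,v_0)$ is mapped into $W$, so $f$
vanishes on $l$, as do both determinants. Hence $X$ is singular at a zero of
$f_3$ on $l$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:spaces}
The number of $L$-spaces of an oblique line $L$ is $2^{n(L)}$ if $L$ is a
tritangent, and $0$ otherwise.
\end{lemma}
\begin{proof}
View $N$ as a bilinear form and write $q_{P_0}(\xi)=N(M\xi,\xi)$ with $M$
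self-adjoint. The $L$-spaces are the $M$-invariant subspaces with $W=W^\perp$.
The characteristic polynomial of $M$ is proportional to the restriction of
$C_1C_2C_3$ to $L$, and $\ker(M-r)=\ker q_P$.

If an $L$-space $W$ exists, then $M$ acts on $\CC^6/W\cong W^*$ by the
transpose of $M|_W$, so its characteristic polynomial is a square. On the other
hand, $L$ meets $\Delta$ with multiplicity at most $3$ at every point: the
point lies on at most two circles, and $L$ cannot be tangent to both there.
Hence $L$ is a tritangent.

If $L$ is a tritangent, the generalized eigenspaces $K_1,K_2,K_3$ of $M$ are
$2$-dimensional, pairwise orthogonal and non-degenerate. An invariant subspace
is the sum of its intersections with them. So an $L$-space is the same as a
choice of one isotropic eigenline in each $K_j$. If $K_j$ belongs to a node of
$\Delta$, then $M$ is scalar on $K_j$, and both isotropic lines qualify. If
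$K_j$ belongs to a smooth point, with eigenvalue $r$, then $M-r$ is non-zero
and nilpotent on $K_j$. Its kernel is the only eigenline. This kernel equals
the image, so it is isotropic by self-adjointness.
\end{proof}

This proves Proposition~\ref{prop:count}. Let $h$ be the class of a plane
section of $X$.

\begin{corollary}\label{cor:4h}
If $L$ is a tritangent with $n(L)=3$, then the sum of the $16$ corresponding
lines on $X$ has class $4h$.
\end{corollary}
\begin{proof}
Let $\xi$ span one of the two isotropic lines of $K_1$. The linear form
$N(\xi,\,\cdot\,)$ vanishes on the four $L$-spaces containing $\xi$. It pulls
back to a quadric in $\PP^3$ through the eight corresponding lines. By degree,
these lines are the whole intersection of the quadric with $X$, so their sum is
$2h$. The other isotropic line accounts for the other eight.
\end{proof}

\begin{remark}
For $\beta=0$ and $\alpha=\gamma$, the curve $\Delta$ is a grid of six lines
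and $\nu=4$. If $\alpha=(1,-1,0)$, the tritangents are the two diagonals, and
we find the $16+32$ lines of the Fermat quartic. If the $\alpha_j$ are the cube
roots of unity, there are three tritangents, and we find the $16+48$ lines of
$X_{64}$.
\end{remark}

\section{Configurations with more than 52 lines}\label{sec:many}

\subsection{Conventions}
A \emph{symmetry} of a quartic is an automorphism of $\PP^3$ preserving it. The
\emph{valency} of a line on a quartic is the number of other lines on the
quartic that meet it. To tell the ten surfaces apart we need two pieces of
classification data.

\begin{theorem}[{\cite[Theorem 1.1 and Table 1]{DIS},
\cite[Table 1]{degtyarev}}]\label{thm:DIS}
A smooth quartic with more than $52$ lines is projectively equivalent to one of
the ten surfaces named in the introduction. Moreover:
\begin{enumerate}
\item[(a)] the symmetries of $X_{56}$, $\bar X_{56}$ and $Y_{56}$ permute their
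lines through a $2$-group;
\item[(b)] on the nine surfaces other than $X_{54}$, every line has valency at
least $12$.
\end{enumerate}
\end{theorem}

For (a), the polarized lattices $\mathbf X_{56}$ and $\mathbf Y_{56}$ of
\cite{DIS} have isometry groups of order $128$ and $64$. For (b), the table in
\cite{degtyarev} lists the types $(p,q)$ of all lines on these nine surfaces. A
line of type $(p,q)$ has valency $3p+q$, and the types that occur are $(6,0)$,
$(6,2)$, $(4,3)$, $(4,4)$, $(4,5)$, $(4,6)$, $(3,7)$, $(2,8)$ and $(0,12)$.

\subsection{Configuration $\mathbf Q_{56}$}
Let $X$ be the quartic \eqref{eq:family} with
\[
\alpha=\gamma=(0,5,1),\qquad \beta=(0,3,\sqrt{-15}).
\]
Expanding $F$ gives equation \eqref{eq:Q56}. We can take
$(d_1,d_2,d_3)=(4,1,5)$, so $\nu=0$. The circles are
\[
C_1=st,\qquad C_2=st-5(s+t)+16,\qquad C_3=st-(s+t)+16.
\]
The singularities of $\Delta$ are seven nodes: the origin and the points of
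\begin{gather*}
C_1\cap C_2=\{(\tfrac{16}5,0),(0,\tfrac{16}5)\},\qquad
C_1\cap C_3=\{(16,0),(0,16)\},\\
C_2\cap C_3=\{(4,-4),(-4,4)\}.
\end{gather*}
Hence Proposition~\ref{prop:count} applies. A tritangent crosses each axis
transversally, so it does so at a node. There are two cases.

First, let $L$ be a line $t=\kappa s$ through the origin. On $L$ we have
\[
C_1=\kappa s^2,\qquad C_2=\kappa s^2-5(1+\kappa)s+16,\qquad
C_3=\kappa s^2-(1+\kappa)s+16.
\]
The last two polynomials cannot both be squares, since
$25(1+\kappa)^2=64\kappa=(1+\kappa)^2$ has no solution. So their product is a
square only if they are proportional, that is, if $\kappa=-1$. The line $s+t=0$
passes through three nodes, so it is a tritangent.

Otherwise, $L$ joins a node on one axis to a node on the other, which leaves
four lines. The lines $5s+t=16$ and $s+5t=16$ pass through three nodes each. On
$s+t=16$ we have $C_1=C_3=s(16-s)$ and $C_2=-(s-8)^2$, so this is a tritangent
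through two nodes. On $s+t=\frac{16}5$ we have $C_1=C_2$, but
$C_3=-s^2+\frac{16}5s+\frac{64}5$ is not a square.

Therefore $X$ is smooth and $\Phi(X)=3\cdot16+8=56$.

The even sign changes and the cyclic permutation of $x,y,z$ preserve
\eqref{eq:Q56} and generate a group of symmetries isomorphic to
$\mathfrak A_4$. Every non-trivial normal subgroup of this group contains
$(u,v)\mapsto(u,-v)$, which moves every graph. So $\mathfrak A_4$ acts
faithfully on the lines, and $X$ is $Q_{56}$ by Theorem~\ref{thm:DIS}(a).

\subsection{Configuration $\mathbf X_{54}$}\label{subsec:X54}
Let $\omega$ be a primitive cube root of unity and $\rho=\omega-\omega^2$, so
$\rho^2=-3$. Let $c=(xz-yw,\ i(xz+yw),\ xw+yz)$ be the symmetric bilinear map
in $u,v$ associated with $a(u)$. Put
\begin{align*}
G_1&=\sum_{j=1}^3\omega^{j}a_jc_j=\rho(x^3z+y^3w)+3xy(xw+yz),\\
G_2&=\sum_{j=1}^3\omega^{-j}b_jc_j=-\rho(xz^3+yw^3)+3zw(xw+yz).
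\end{align*}
Let $X$ be the quartic defined by
\[
G:=(G_1+G_2)/\rho=xz(x^2-z^2)+yw(y^2-w^2)-\rho(xw+yz)(xy+zw).
\]

\subsubsection{The equation}
Let $A=(\omega,\omega^2,1)$, $B=(\omega^2,\omega,1)$ and $E=(1,1,1)$. The only
non-zero products among these vectors are $A\cdot B=E\cdot E=3$. Hence
$x'^2A+2x'y'E-2y'^2B$ is another parametrization of the cone. By
\S\ref{subsec:veronese}, one linear substitution, applied to both $u$ and $v$,
gives coordinates $x',y',z',w'$ in which
\begin{gather*}
a=x'^2A+2x'y'E-2y'^2B,\qquad b=z'^2A+2z'w'E-2w'^2B,\\
c=x'z'A+(x'w'+y'z')E-2y'w'B.
\end{gather*}
In these coordinates,
\[
G_1/3=x'^3z'-2y'^3z'-6x'y'^2w',\qquad G_2/3=4y'w'^3+y'z'^3+3x'z'^2w'.
\]
The sum is the left side of \eqref{eq:X54}. It remains to show that $X$ is
$X_{54}$.

\subsubsection{Symmetries}
Choose $T\in\GL_2(\CC)$ with $a(Tu)=(a_3,a_1,a_2)$. The map
$\tau(u,v)=(Tu,\omega Tv)$ multiplies both $G_1$ and $G_2$ by $\omega^2$. The
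maps $\sigma_1,\sigma_2,\sigma_3$ sending $(x,y,z,w)$ to
\[
(y,x,w,z),\qquad (x,-y,z,-w),\qquad (x,y,-z,-w)
\]
preserve $G$ up to sign. All four are symmetries of $X$ preserving $U$ and $V$.
On the vector $a$, the maps $\sigma_1$ and $\sigma_2$ act by changing the sign
of $a_1$ and of $a_3$, respectively.

\subsubsection{Joins and smoothness}
The surface $X$ contains $U$ and $V$. Its joins correspond to the common points
of the curves $G_1=0$ and $G_2=0$ in $U\times V$, of bidegrees $(3,1)$ and
$(1,3)$. The coefficients of $z$ and $w$ in $G_1$ are coprime, and so are those
of $x$ and $y$ in $G_2$. Thus the two curves are irreducible, and they meet in
ten points counted with multiplicity.

The join $x=w=0$ lies on $X$ and meets $U$ where $a=(-1:i:0)$. It has six
distinct images under the group generated by $\sigma_1,\sigma_2,\tau$. The join
$y'=z'=0$ lies on $X$ and meets $U$ where $a=(\omega:\omega^2:1)$. It has four
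distinct images, different from the previous six. So these are all the joins,
and the two curves meet transversally.

At a point of $U$ or $V$ the differential of $G$ is non-zero, by the
coprimality just noted. At a singular point with $u,v\ne0$, Euler's relations
in $u$ and in $v$ would give $3G_1+G_2=G_1+3G_2=0$. Then $G_1=G_2=0$ and
$dG_1=-dG_2$, against transversality. So $X$ is smooth.

\subsubsection{Graphs}
For every $\zeta$ with $\zeta^4=-1$ we have
\begin{gather*}
G(x,y,x,-y)=0,\qquad G(x,y,\zeta y,\zeta^3x)=0,\\
G(x,y,z,\omega x)=x(z-\omega y)\bigl(\omega x^2-(z-y)^2\bigr).
\end{gather*}
Using $\sigma_1$ and $\sigma_3$, we see that $X$ contains the graph of each
matrix $g$ in the following three sets, which have $2$, $4$ and $8$ elements:
\[
\left\{\pm\begin{bmatrix}1&0\\0&-1\end{bmatrix}\right\},\quad
\left\{\begin{bmatrix}0&\zeta\\\zeta^3&0\end{bmatrix}\right\},\quad
\left\{\pm\begin{bmatrix}\pm\omega^2&1\\\omega&0\end{bmatrix},\
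\pm\begin{bmatrix}0&\omega\\1&\pm\omega^2\end{bmatrix}\right\}.
\]
On these sets $\det g$ equals $-1$, $1$ and $-\omega$, respectively, and
$\tr g$ vanishes exactly on the first two. The symmetry $\tau$ replaces $g$ by
$\omega TgT^{-1}$, so it multiplies the determinant by $\omega^2$ and the trace
by $\omega$. Hence the images of the three sets under $1,\tau,\tau^2$ are
pairwise disjoint, and
\[
\Phi(X)\ge2+10+3\cdot14=54.
\]

\subsubsection{The valency of $U$}
Suppose that a line $l\ne U$ on $X$ meets $U$ and is not a join. Then $l$ is
given by $v=\lambda(u)v_0$, with $v_0\neq0$ and $\lambda$ a non-zero linear
form, and
\[
G_1(u,v_0)=-\lambda(u)^2G_2(u,v_0)\quad\text{for all }u.
\]
A zero of the linear form $G_2(\,\cdot\,,v_0)$ then gives a join on $X$ in the
plane spanned by $U$ and $l$. Up to symmetries, this plane is $w=0$ or $z'=0$.
The sections of $X$ by these planes are
\[
xz(x^2-z^2-\rho y^2)=0\qquad\text{and}\qquad y'w'(2w'^2-3x'y')=0.
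\]
Each consists of $U$, a join and a smooth conic, so $l$ does not exist. Thus
$U$ has valency $10$, and $X$ is $X_{54}$ by Theorem~\ref{thm:DIS}(b).

\subsection{Configuration $\mathbf Q_{54}$}
The polynomial $\theta^3-4\theta^2+8\theta-6$ is Eisenstein at $2$, so its
roots are distinct and irrational. They satisfy $\sum\theta_j=4$ and
$\sum\theta_j^2=0$. The surface $X$ given by \eqref{eq:Q54} is attached to the
circles with
\[
O_j=(\theta_j+\delta_j,\ \theta_j-\delta_j),\qquad \beta_j=\theta_j,\qquad
\text{where }\delta_j=\tfrac{2}{\sqrt{19}}\,\theta_j(\theta_j-5).
\]
The centers are three distinct points of a parabola, so they are not collinear.
Below, $\{j,k,l\}=\{1,2,3\}$.

\subsubsection{The triangle}
Write $\theta=\theta_j$. Then
$(\theta_k-\theta_l)^2=-(3\theta^2-8\theta+16)$ and
\[
e_j^2=(\theta_k-\theta_l)^2-(\delta_k-\delta_l)^2
=(\theta_k-\theta_l)^2\bigl(1-\tfrac4{19}(\theta+1)^2\bigr).
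\]
So $19e_j^2$ is the left side of the polynomial identity
\begin{equation}\label{eq:identity}
(3\theta^2-8\theta+16)(4\theta^2+8\theta-15)
=19\theta^2+(12\theta+40)(\theta^3-4\theta^2+8\theta-6).
\end{equation}
Using also $e_1+e_2+e_3=0$ and $\sum\theta_j^2=0$, we obtain
\begin{equation}\label{eq:gram}
e_j^2=\theta_j^2,\qquad \langle e_k,e_l\rangle=\theta_j^2.
\end{equation}
We take $d_j=\theta_j$. The sum $\theta_1^2\pm\theta_2^2\pm\theta_3^2$ vanishes
only when both signs are positive, so $\nu=1$.

The points $P_j=O_k+O_l-O_j$ form a triangle. Its side $P_kP_l$ has midpoint
$O_j$, and $P_k-P_l=\pm2e_j$. By \eqref{eq:gram}, $C_j$ is the circle with this
side as diameter:
\[
C_j=\langle P-P_k,\,P-P_l\rangle.
\]
Again by \eqref{eq:gram}, the foot of the altitude from $P_j$ is
\[
H_j=\frac{\theta_l^2P_k+\theta_k^2P_l}{\theta_k^2+\theta_l^2}.
\]
The six points $P_j,H_j$ are distinct. The three feet are not collinear, since
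the matrix of their homogeneous barycentric coordinates has determinant
$2\theta_1^2\theta_2^2\theta_3^2$.

By Thales' theorem, $C_k$ and $C_l$ both pass through $P_j$ and $H_j$. They are
smooth conics whose equations differ by a linear polynomial, so they meet only
at these two points, and transversally. Hence the singularities of $\Delta$ are
the six nodes $P_j,H_j$, and Proposition~\ref{prop:count} applies.

\subsubsection{Tritangents through a node}
Each side of the triangle is oblique and contains three nodes, so it is a
tritangent. We claim that no other tritangent $L$ contains a node. If $L$
passes through a node lying on $C_j$, then it is transversal to $C_j$ there. It
therefore crosses $C_j$ at a second point, which must also be a node.

Suppose that $L$ contains a vertex, say $P_1$. Its second point on $C_2$ is
$P_3$, $H_3$ or $H_1$. In the first two cases $L$ is a side. In the last case
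$L$ is the altitude. It meets $C_2$ and $C_3$ only at $P_1$ and $H_1$, so it
must be tangent to $C_1$. The point of tangency would be the orthogonal
projection of $O_1$ to $L$, which is $H_1$. But $H_1\notin C_1$.

If $L$ contains a foot, say $H_1$, and no vertex, then its second points on
$C_2$ and $C_3$ are $H_3$ and $H_2$. This is impossible, as the feet are not
collinear.

\subsubsection{Common tangents}
The remaining tritangents are common tangents of the three circles. Write an
oblique line as $\ell=0$, where
$\ell(P)=\langle m,P\rangle+\text{const}$ and $m^2=1$. It is tangent to $C_j$
if and only if $\ell(O_j)=\pm\theta_j$. The function $\ell_0=(s+t)/2$, with
$m_0=(1,1)$, satisfies $\ell_0(O_j)=\theta_j$ for all $j$. So $s+t=0$ is a
common tangent. It contains no node, because the circles cross transversally,
and hence it is a tritangent.

An affine function is determined by its values at $O_1,O_2,O_3$. For any other
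common tangent we may therefore assume, after renumbering and changing the sign
of $\ell$, that these values are $-\theta_1,\theta_2,\theta_3$. The non-zero
vector $m_0-m$ is then orthogonal to both $e_1$ and $m_0+m$, so
$m_0+m=\lambda e_1$ for some $\lambda\in\CC$. Pairing with $e_2$ and $e_3$
gives
\[
2\theta_3=\lambda\theta_3^2,\qquad -2\theta_2=\lambda\theta_2^2.
\]
Hence $\theta_2+\theta_3=0$ and $\theta_1=4$, a contradiction.

\subsubsection{Conclusion}
By Proposition~\ref{prop:count}, $X$ is smooth and
\[
\Phi(X)=4+3\cdot16+2=54.
\]
By Corollary~\ref{cor:4h}, the $48$ lines coming from the three sides have sum
$12h$. Intersecting with this sum shows that every line on $X$ has valency at
least $12$. We saw in \S\ref{subsec:X54} that $X_{54}$ contains a line of
valency $10$. So $X$ is $Q_{54}$, and Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
The triangle also explains the cubic polynomial. The circles on the sides of a
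general triangle, with radii $\theta_1,\theta_2,\theta_3$, give a smooth
quartic with $48$ lines. Four joins appear when $\sum\theta_j^2=0$. Two more
lines appear when the affine function with values $\theta_j$ at $O_j$ has a
gradient of square~$1$, that is, when
\[
\sum_j\theta_j^2(\theta_j-\theta_k)(\theta_j-\theta_l)
=e_1^2e_2^2-\langle e_1,e_2\rangle^2.
\]
Scale the triangle so that $\sum\theta_j=4$, and put
$p=\theta_1\theta_2\theta_3$. The first condition becomes
$\sum_{j<k}\theta_j\theta_k=8$. The second then reads $24p-128=64-8p$, so
$p=6$.
\end{remark}

\end{document}
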